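\documentclass{article}
\usepackage{latexsym,amssymb}

\begin{document}

\begin{center}
{\bf Traces and Simple Endo-trivial Modules for $p$-Solvable Groups}\\
\medskip

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent {\bf Introduction:} The purpose of this note is to give a short proof of a theorem of G. Navarro and G. R. Robinson [5]: over an algebraically closed field $k$ of characteristic $p,$ a finite $p$-solvable group of $p$-rank at least two has no simple endo-trivial module of dimension greater than $1.$ The solvable case is due to J. Carlson, N. Mazza and J. Th\'evenaz [1], who also reduced the general statement to $p$-nilpotent groups and conjectured it for these.

\medskip
We know of two earlier proofs. The one in [5] factorizes the module over a $p^{\prime}$-central extension, and finishes with the Green correspondence and Brauer's Third Main Theorem. The one in [6], by the same authors, lifts the module to characteristic zero by means of the Fong-Swan theorem and a lemma of Thompson, and then works with canonical extensions of characters and the Glauberman correspondence. We need none of these tools. We work throughout with the given module, and use the fact that its normalized trace is multiplicative on the centralizer of an element of order $p.$ Together with the identity ${\rm tr}(u^{p}) = {\rm tr}(u)^{p},$ this yields a homomorphism from a full matrix algebra onto $k,$ and such an algebra must be $k$ itself.

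\medskip
The group-theoretic outline is that of Navarro and Robinson. The induction down to a chief factor follows Theorem 2.6 of [6], and the map $t \mapsto tt^{a}\cdots t^{a^{p-1}}$ occurs in both [5] and [6]. Besides Clifford's theorem and other elementary results, we quote two facts, which are also used in both of those papers.

\medskip
\noindent (A) \emph{If an elementary Abelian group $Q$ of order $p^{2}$ acts on a finite $p^{\prime}$-group $N,$ then $N = \langle C_{N}(a) : a \in Q^{\#} \rangle$} ([3], Theorem 6.2.4).

\medskip
\noindent (B) \emph{If $S$ is a non-Abelian finite simple $p^{\prime}$-group, then the Sylow $p$-subgroups of ${\rm Out}(S),$ and hence those of ${\rm Aut}(S),$ are cyclic} ([4], Theorem 7.1.2).

\medskip
\noindent Fact (B) comes from the classification of finite simple groups, so our proof, like the earlier ones, depends on the classification.

\medskip
From now on, $X$ is a finite group with an elementary Abelian subgroup $Q$ of order $p^{2},$ and $V$ is an endo-trivial $kX$-module of finite dimension $d.$ This means that $E = {\rm End}_{k}(V) \cong V \otimes V^{*}$ is the direct sum of the trivial module and a projective module. Here $X$ acts on $E$ by conjugation, $u^{x} = x^{-1}ux,$ where we let $x$ also stand for its image in $E.$ Comparing dimensions gives $d^{2} \equiv 1$ (mod $p$), so we may define
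$$\tau : E \to k, \qquad \tau(u) = d^{-1}{\rm tr}(u).$$
A module is called homogeneous if it is a direct sum of isomorphic simple modules.

\medskip
\noindent {\bf Lemma 1:} \emph{If $a \in X$ has order $p,$ then $\tau(uv) = \tau(u)\tau(v)$ for all $u,v \in E$ which commute with $a.$}

\medskip
\noindent {\bf Proof:} We have $E = k1 \oplus \ker \tau$ as $kX$-modules. By the Krull-Schmidt theorem, $\ker \tau$ is projective, so it is free over $k\langle a \rangle.$ Its $a$-fixed element $v - \tau(v)1$ therefore has the form $\sum_{i=0}^{p-1} w^{a^{i}}$ with $w \in E.$ Hence
$$\tau(uv) - \tau(u)\tau(v) = \sum_{i=0}^{p-1} \tau\big((uw)^{a^{i}}\big) = p\,\tau(uw) = 0.$$

\medskip
\noindent {\bf Remark:} Lemma 1 restates, in terms of traces, the familiar fact that the Brauer quotient of $E$ at $\langle a \rangle$ is $k,$ which belongs to Dade's theory of endo-permutation modules [2].

\medskip
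\noindent {\bf Corollary:} \emph{Suppose that $V = W_{1} \oplus \cdots \oplus W_{n},$ where the $W_{i}$ are subspaces of equal dimension which are permuted by a non-trivial $p$-subgroup $P$ of $X.$ Then $P$ stabilizes exactly one $W_{i}.$}

\medskip
\noindent {\bf Proof:} As $n$ divides $d,$ it is prime to $p,$ so $P$ stabilizes at least one $W_{i}.$ If it stabilized two, the corresponding projections $e$ and $f$ would commute with $P,$ and Lemma 1 would give $0 = \tau(ef) = \tau(e)\tau(f) = n^{-2},$ which is absurd.

\medskip
The next Lemma takes the place of the block theory in [5] and of the Glauberman correspondence in the last step of [6, Theorem 2.6].

\medskip
\noindent {\bf Lemma 2:} \emph{Let $a \in X$ have order $p,$ and let $T$ be a subgroup of ${\rm GL}(V)$ such that $T, T^{a}, \ldots, T^{a^{p-1}}$ commute pairwise. Then $\mu(u) = \tau(ua^{-1})$ defines an algebra homomorphism from the $k$-span of $T$ onto $k.$}

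\medskip
\noindent {\bf Proof:} By hypothesis,
$$t \mapsto (ta^{-1})^{p} = tt^{a}\cdots t^{a^{p-1}}$$
is a homomorphism from $T$ to the centralizer of $a$ in ${\rm GL}(V).$ For any $u \in E,$ summing eigenvalues gives ${\rm tr}(u^{p}) = {\rm tr}(u)^{p};$ since $d^{p} = d$ in $k,$ we also have $\tau(u^{p}) = \tau(u)^{p}.$ Thus $\mu(t)^{p} = \tau((ta^{-1})^{p}),$ and Lemma 1 shows that $\mu(st)^{p} = \mu(s)^{p}\mu(t)^{p}$ for $s,t \in T.$ Also $\mu(1)^{p} = 1.$ As $p$-th roots in $k$ are unique, $\mu(st) = \mu(s)\mu(t)$ and $\mu(1) = 1.$ The result follows because $\mu$ is linear.

\medskip
Robinson [7, Lemma 3] deduces a version of the following Lemma from the main theorem. We prove it directly and argue in the opposite direction.

\medskip
\noindent {\bf Lemma 3:} \emph{Let $N$ be a finite $p^{\prime}$-subgroup of ${\rm GL}(V)$ which is normalized by $Q.$ If $V$ is a homogeneous $kN$-module, then $N$ consists of scalars.}

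\medskip
\noindent {\bf Proof:} We use induction on $|N|.$ Let $Z$ be the group of scalars in $N,$ and suppose that $Z < N.$

\medskip
Let $M$ be a proper $Q$-invariant normal subgroup of $N.$ Since $V$ is a sum of copies of one simple $kN$-module, Clifford's theorem shows that $N$ permutes the homogeneous components of ${\rm Res}_{M}(V)$ transitively. So these have equal dimension, and $Q$ also permutes them. By the Corollary, $Q$ stabilizes a component $W,$ and for each $a \in Q^{\#}$ this is the only component stabilized by $a.$ Hence $W$ is stabilized by every $C_{N}(a),$ and so by $N,$ in view of (A). Thus $W = V,$ and $M \leq Z$ by induction. It follows that $N/Z$ has no proper non-trivial $Q$-invariant normal subgroup. In particular, it is either Abelian or a direct product of non-Abelian simple groups.

\medskip
We claim that there is a subgroup $T,$ with $Z < T \leq N$ and $N = TC_{N}(T),$ whose $k$-span has an algebra homomorphism onto $k.$

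\medskip
Suppose first that some $a \in Q^{\#}$ centralizes $N/Z.$ For $x \in N,$ we then have $x^{a} = zx$ for a scalar $z$ with $z^{p} = 1,$ so $z = 1.$ Thus $a$ centralizes $N,$ and by Lemma 1 we may take $T = N,$ with the homomorphism $\tau.$

\medskip
Suppose instead that $Q$ acts faithfully on $N/Z.$ Then $N/Z$ is not Abelian, for otherwise each $C_{N/Z}(a)$ with $a \in Q^{\#}$ would be a proper $Q$-invariant normal subgroup, hence trivial, against (A). By (B), it is not simple either. So
$$N/Z = T_{1}/Z \times \cdots \times T_{m}/Z,$$
where $m > 1$ and the factors are non-Abelian simple groups permuted by $Q.$ If $i \neq j$ and $y \in T_{j},$ then $tZ \mapsto [t,y]$ is a homomorphism from the perfect group $T_{i}/Z$ to $Z,$ so it is trivial. Thus the $T_{i}$ commute pairwise, and $T = T_{1}$ satisfies $N = TC_{N}(T).$ As $T$ is not $Q$-invariant, some $a \in Q^{\#}$ moves it. Then $T, T^{a}, \ldots, T^{a^{p-1}}$ are $p$ different groups among the $T_{i},$ and Lemma 2 supplies the homomorphism. This proves the claim.

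\medskip
Now $N = TC_{N}(T)$ stabilizes each homogeneous component of ${\rm Res}_{T}(V),$ and it permutes these transitively by Clifford's theorem. So $V$ is a homogeneous $kT$-module, and the $k$-span of $T$ is isomorphic to a full matrix algebra over $k.$ This algebra is simple and maps onto $k,$ so it is $1$-dimensional. Hence $T \leq Z,$ a contradiction.

\medskip
\noindent {\bf Theorem:} \emph{If the finite $p$-solvable group $X$ has an elementary Abelian subgroup of order $p^{2},$ then every simple endo-trivial $kX$-module $V$ has dimension $1.$}

\medskip
\noindent {\bf Proof:} Put $N = O_{p^{\prime}}(X),$ and write $O_{p^{\prime},p}(X) = NP$ with $P$ a $p$-group. Since $X$ is $p$-solvable of order divisible by $p,$ we have $P \neq 1.$ By Clifford's theorem, $X$ permutes the homogeneous components of ${\rm Res}^{X}_{N}(V)$ transitively. By the Corollary, exactly one of them is stabilized by $P,$ and so exactly one by $NP.$ As $NP \lhd X,$ this component is stabilized by $X,$ so it is all of $V.$ Lemma 3, applied to the image of $N$ in ${\rm GL}(V),$ now shows that $N$ acts by scalars.

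\medskip
By Clifford's theorem again, $V$ is a semisimple $k[NP]$-module. Since $N$ acts by scalars, $V$ is a semisimple $kP$-module, so $P$ acts trivially on it. Taking $a \in P$ in Lemma 1, we find that $\tau$ is an algebra homomorphism from the simple algebra $E$ onto $k.$ Therefore $d = 1.$

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}

\medskip
\noindent [1] J. F. Carlson, N. Mazza and J. Th\'evenaz, \emph{Endotrivial modules for $p$-solvable groups}, Trans. Amer. Math. Soc. 363 (2011), 4979--4996.

\medskip
\noindent [2] E. C. Dade, \emph{Endo-permutation modules over $p$-groups, I, II}, Ann. of Math. 107 (1978), 459--494, and 108 (1978), 317--346.

\medskip
\noindent [3] D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\medskip
\noindent [4] D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., Providence, 1998.

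\medskip
\noindent [5] G. Navarro and G. R. Robinson, \emph{On endo-trivial modules for $p$-solvable groups}, Math. Z. 270 (2012); arXiv:1007.3442.

\medskip
\noindent [6] G. Navarro and G. R. Robinson, \emph{Irreducible characters taking root of unity values on $p$-singular elements}, Proc. Amer. Math. Soc. 140 (2012); arXiv:1012.2018.

\medskip
\noindent [7] G. R. Robinson, \emph{On simple endotrivial modules}, Bull. London Math. Soc. 43 (2011); arXiv:1007.4963.

\end{document}
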